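\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\dist}{dist}
\newcommand{\diamd}{\overrightarrow{\mathrm{diam}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\title{A square root law for directed and undirected diameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Babai asked whether the directed diameter of a vertex-transitive graph on \( n \) vertices exceeds its undirected diameter by a factor of at most \( O((\log n)^C) \). We study the optimal exponent \( C \). We construct Cayley graphs of \( 2 \)-groups for which the factor is \( \Omega(\sqrt{\log n/\log\log n}) \), and we prove a matching upper bound \( (\log n)^{1/2+o(1)} \) for all Cayley graphs of all \( p \)-groups, up to an additive term quasipolynomial in \( \log n \). The upper bound extends to solvable groups whose order has few prime divisors. For arbitrary vertex-transitive graphs we prove the corresponding statement about equivariant maps to Euclidean spaces, again with the sharp exponent \( 1/2 \). The main tools are a bound on the support of an almost invariant measure on an abelian group and a structure theorem for solvable groups of large diameter.
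\end{abstract}

\section{Introduction}

All graphs in this paper are finite and directed, and \( \log \) is the base-2 logarithm. A connected vertex-transitive graph \( \Gamma \) has two diameters. In the directed diameter \( \diamd(\Gamma) \) paths have to follow the orientation of edges, and in the undirected diameter \( \diam(\Gamma) \) they do not. For a Cayley graph \( \Cay(G,A) \) this is the difference between positive and arbitrary words in the generators, so the ratio of the two diameters measures the cost of doing without inverses.

This cost matters because upper bounds on diameters of groups are usually proved with commutators and conjugates. This is so for the work on Babai's conjecture on simple groups~\cite{babaiSeress, HS}, and for the recent bounds for arbitrary finite groups~\cite{EMST}. Babai~\cite{euler} showed that a connected Cayley graph on \( n \) vertices satisfies \( \diamd(\Gamma) = O(\diam(\Gamma)^2(\log n)^3) \). Skresanov improved this bound and extended it to vertex-transitive graphs.

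\begin{proposition}[{\cite{skr}}]
If \( \Gamma \) is a connected vertex-transitive graph of order \( n \), then \( \diamd(\Gamma) = O(\diam(\Gamma)^2(\log n)^2) \). If \( \Gamma \) is a Cayley graph of an abelian group, then \( \diamd(\Gamma) = O(\diam(\Gamma)\log\log n) \).
\end{proposition}

It is also shown in~\cite{skr} that the ratio of the diameters is unbounded. The examples are abelian, so their ratio is \( O(\log\log n) \). The following question of Babai is left open there.
\medskip

\noindent
\cite[Conjecture~6.3]{euler} \emph{Is there a constant \( C \) such that all connected vertex-transitive graphs on \( n \) vertices satisfy \( \diamd(\Gamma) = O(\diam(\Gamma)(\log n)^C) \)?}
\medskip

The existence of \( C \) turns out to be the easy part, since a standard averaging argument gives \( C = 1 \) (Corollary~\ref{linear}). We are concerned with the optimal value of \( C \). Our main result lowers the exponent to \( 1/2 \) for a large class of groups, with no restriction on the generating set. Let \( \omega(n) \) be the number of distinct prime divisors of \( n \).

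\begin{theorem}\label{main}
Let \( \Gamma \) be a connected Cayley graph of a solvable group of order \( n \geq 4 \). Then
\[ \diamd(\Gamma) \leq \diam(\Gamma)\sqrt{\log n}\cdot 2^{O(\sqrt{\log\log n})} + (\log n)^{O(\omega(n) + (\log\log n)^2)}. \]
\end{theorem}

The second term is \( 2^{O((\log\log n)^3)} \) for all \( p \)-groups. Since \( \omega(n) = O(\log\log n) \) for almost all \( n \), the same is true for all solvable groups of almost every order.

The square root in the first term is necessary.

\begin{theorem}\label{lower}
Let \( m \) and \( q \geq 16 \) be powers of two with \( 4 \leq m \leq q/\log q \). There is a connected Cayley graph \( \Gamma \) of outdegree \( 3 \) on a group of order \( n = 2mq^m \) such that
\[ q/2 \leq \diam(\Gamma) \leq 5q, \qquad \diamd(\Gamma) \geq q\sqrt{m}/8. \]
In particular, for \( q = m^2 \) we have \( \diamd(\Gamma) = \Omega\bigl(\diam(\Gamma)\sqrt{\log n/\log\log n}\bigr) \).
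\end{theorem}

So Babai's question has a negative answer for every \( C < 1/2 \). Taking \( m \) as large as possible, we also see that the bound \( \diamd(\Gamma) = O(\diam(\Gamma)^2) \) for graphs of bounded degree~\cite[Corollary~1.2]{euler} cannot hold with an exponent below \( 3/2 \). Taking \( \log q = (\log m)^5 \), we obtain examples in which the second term of Theorem~\ref{main} is negligible. The two theorems therefore determine the exponent for \( p \)-groups whose diameter is not too small.

\begin{corollary}
Consider the connected Cayley graphs \( \Gamma \) of groups of prime power order \( n \) with \( \diam(\Gamma) \geq 2^{(\log\log n)^4} \). In this class the bound \( \diamd(\Gamma) = O(\diam(\Gamma)(\log n)^C) \) holds for every \( C > 1/2 \) and fails for every \( C < 1/2 \).
\end{corollary}

We do not determine the exponent for the class of all vertex-transitive graphs, where it lies between \( 1/2 \) and \( 1 \). However, we prove the square root law in that generality, and with no additive term, when distances are measured in a Euclidean space. Let \( \dist(x,y) \) be the directed distance from \( x \) to \( y \).

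\begin{theorem}\label{hilbert}
Let \( \Gamma \) be a connected graph on \( n \geq 2 \) vertices with a transitive group of automorphisms \( G \). Let \( f \) be a map from the vertices to a Euclidean space such that \( \|f(gx) - f(gy)\| = \|f(x) - f(y)\| \) for all \( g \in G \) and all \( x, y \). Then there are vertices \( x, y \) with
\[ \dist(x,y) = O\bigl(\diam(\Gamma)\sqrt{\log n}\bigr), \qquad \|f(x) - f(y)\| \geq \frac18 \max_{x',y'} \|f(x') - f(y')\|. \]
\end{theorem}

For a Cayley graph one may take \( f(g) = gv \), where \( v \) is a unit vector in a unitary representation without nonzero invariant vectors. It follows that the positive words of length \( O(\diam(\Gamma)\sqrt{\log n}) \) form a set with Kazhdan constant at least \( 1/8 \). The graphs of Theorem~\ref{lower} show that Theorem~\ref{hilbert} is sharp up to a factor of \( O(\sqrt{\log\log n}) \).

The proof of Theorem~\ref{main} has two parts. If directed balls grow slowly, then they are almost invariant under short undirected words. On an abelian section this gives an almost invariant measure, and we show that the threefold sumset of its support is large (Theorem~\ref{abelian}). This is where the square root appears. We then show that the group has a single abelian section which accounts for nearly all of its diameter (Proposition~\ref{structure}). Breuillard and Tointon~\cite{BT} proved a result of this kind for arbitrary groups of diameter at least \( n^\varepsilon \). We need it for diameters quasipolynomial in \( \log n \). To get there we follow the derived series, as Eberhard, Maini, Sabatini and Tracey do~\cite{EMST}, and combine this with two results on integer polynomials.

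Section~\ref{pre} collects notation and known results. Section~\ref{ab} deals with almost invariant measures, and Section~\ref{sol} with solvable groups. Theorems~\ref{main} and~\ref{hilbert} are proved in Section~\ref{prMain}, and Theorem~\ref{lower} in Section~\ref{neg}.

\section{Preliminaries}\label{pre}

Implied constants are absolute from now on. Let \( G \) be a finite group with a generating set \( A \), let \( \Gamma = \Cay(G,A) \) have edges \( (g, ga) \), and set \( d = \diam(\Gamma) \). We write \( B_r = (A \cup \{1\})^r \) for the directed ball of radius \( r \). The \emph{length} \( \ell(g) \) of \( g \in G \) is always taken with respect to \( A \cup A^{-1} \). For normal subgroups \( L \leq M \) of \( G \), let \( \ell(M/L) \) be the least \( r \) such that every coset of \( L \) in \( M \) contains an element of length at most \( r \), and put \( \ell(M) = \ell(M/1) \). Clearly \( \ell(M) \leq \ell(M/L) + \ell(L) \). Quotients of \( G \) are considered with the image of \( A \) as the generating set.

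The next lemma is the usual averaging argument for expansion, see~\cite{szegedy}. It does not require \( A \) to be closed under inverses.

\begin{lemma}\label{avg}
Suppose that \( T \subseteq G \) is nonempty and \( |Ta \setminus T| \leq \varepsilon|T| \) for all \( a \in A \). Then \( |Tg \setminus T| \leq \varepsilon\ell(g)|T| \) for all \( g \in G \), and \( 1 - |T|/|G| \leq \varepsilon d \).
\end{lemma}
\begin{proof}
The function \( |Tg \setminus T| = |Tg \mathbin{\triangle} T|/2 \) is subadditive in \( g \) and takes the same value at \( g \) and \( g^{-1} \). Its average over \( G \) is \( |T|(1 - |T|/|G|) \).
\end{proof}

\begin{corollary}\label{linear}
If \( |B_r| \geq 2^{-j}|G| \) for a positive integer \( j \), then \( \diamd(\Gamma) \leq 2r + 4dj \). In particular, \( \diamd(\Gamma) \leq 4d\lceil \log|G| \rceil \).
\end{corollary}
\begin{proof}
By Lemma~\ref{avg} we have \( |B_{i+1}| \geq (1 + \frac{1}{2d})|B_i| \) as long as \( |B_i| \leq |G|/2 \). Hence \( B_{r+2dj} \) contains more than half of \( G \), and its square is \( G \).
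\end{proof}

Suppose that \( G \) acts transitively on the left on a connected graph with \( n \geq 2 \) vertices. Fix a vertex \( o \) and set
\begin{equation}\label{lift}
A = \{ g \in G \mid \dist(o, go) \leq 1 \}.
\end{equation}
Then \( \Cay(G,A) \) has the same two diameters as the graph, and \( |A| \geq |G|/n \). So Corollary~\ref{linear} bounds the directed diameter of any connected vertex-transitive graph by \( 2 + 4d\lceil \log n \rceil \).

We also need the lemmas of Schreier and Milnor in the following form, cf.~\cite[Sections~2 and~3]{EMST}.

\begin{lemma}\label{gens}
Let \( |G| \leq 2^k \) and let \( N \) be a normal subgroup of \( G \).
\begin{enumerate}
\item If \( \ell(G/N) \leq \rho \) for a positive integer \( \rho \), then every element of \( N \) is a product of \( \lceil d/\rho \rceil \) elements of \( N \) of length at most \( 3\rho \).
\item If \( N \) is the normal closure of \( X \), then \( N \) is generated by the conjugates of \( X \) by elements of length at most \( k \).
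\item If \( N \) is generated by elements of length at most \( r \), then \( N' \) is generated by elements of length at most \( 4r + 2k \).
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), cut a shortest word into pieces of length at most \( \rho \). At each cut insert \( t^{-1}t \), where \( t \) is a shortest element in the coset of the preceding prefix. For (2), the subgroups generated by the conjugates by elements of length at most \( i \) form an ascending chain. Two consecutive terms coincide for some \( i \leq k \), and that term is normal. For (3), apply (2) to the commutators of the generators.
\end{proof}

Let \( Y \) be a subset of an abelian group of order at most \( 2^k \). A \emph{base} of \( Y \) is a maximal subset of \( Y \) whose subset sums are distinct. A base has at most \( k \) elements, and by maximality every element of \( Y \) is a combination of them with coefficients \( 0, \pm1 \). We write \( t \cdot Y \) for the \( t \)-fold sumset of \( Y \).

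\begin{proposition}\label{known}
The following statements hold.
\begin{enumerate}
\item \textup{(Pl\"unnecke, see~\cite{petridis})} If \( T, Y \) are finite nonempty subsets of an abelian group and \( |T + Y| \leq K|T| \), then \( |t \cdot Y| \leq K^t|T| \) for all \( t \geq 1 \).
\item \textup{(Glasby~\cite{glasby})} A solvable group of order \( n \geq 2 \) has derived length less than \( 3\log\log n + 9 \).
\item \textup{(Dimitrov~\cite{dimitrov})} If all conjugates of a nonzero algebraic integer of degree at most \( k \) have absolute value less than \( 2^{1/(4k)} \), then it is a root of unity.
\item \textup{(Borwein, Erd\'elyi and K\'os~\cite{BEK})} There is a constant \( 0 < c_0 \leq 1 \) such that every nonzero polynomial with coefficients \( 0, \pm1 \) divisible by \( (z-1)^s \) has degree at least \( c_0s^2 \).
\end{enumerate}
\end{proposition}

\section{Almost invariant measures on abelian groups}\label{ab}

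For a function \( f \) on an abelian group, set \( \partial_yf(x) = f(x+y) - f(x) \) and \( \|f\|_1 = \sum_x |f(x)| \). When \( \partial_y \) is applied to a convolution, it may be placed on any one of the factors.

\begin{theorem}\label{abelian}
Let \( N \) be an abelian group of order at most \( 2^k \), \( k \geq 1 \), and let \( Y \subseteq N \) satisfy \( 0 \in Y = -Y \) and \( t \cdot Y = N \). Let \( \nu \) be a probability measure on \( N \) with support \( U \). If \( 0 < \eta \leq (3k)^{-4} \) and \( \|\partial_y\nu\|_1 \leq \eta \) for all \( y \in Y \), then
\[ \log\frac{|N|}{|3 \cdot U|} \leq 1 + O(\eta t\sqrt{k}). \]
\end{theorem}
\begin{proof}
We smooth \( \nu \) and find a level set of the smoothed measure which grows very little when \( Y \) is added to it.

\emph{Smoothing.} Set \( \lambda = 8k\eta \), so that \( k^2\lambda^2 \leq \eta \leq 1/81 \). Let \( \ell_Y \) be the word length with respect to \( Y \), and let \( \sigma(x) = Z^{-1}e^{-\lambda\ell_Y(x)} \) be a probability measure; here \( Z \geq 1 \). The entropy of \( \sigma \) is \( \ln Z + \lambda\sum_x \sigma(x)\ell_Y(x) \), and it is at most \( k \). So the mean of \( \ell_Y \) under \( \sigma \) is at most \( k/\lambda \). The measure
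\[ \mu = \nu * \nu * \nu * \sigma * \sigma \]
therefore satisfies \( \|\mu - \nu*\nu*\nu\|_1 \leq 2\eta k/\lambda = 1/4 \), and hence
\begin{equation}\label{mass}
\mu(N \setminus 3 \cdot U) \leq 1/8.
\end{equation}
For \( y, y' \in Y \), the two factors \( \sigma \) give the pointwise bounds
\begin{equation}\label{point}
0 < \mu(x+y) \leq e^\lambda\mu(x), \qquad |\partial_y\mu| \leq 2\lambda\mu, \qquad |\partial_y\partial_{y'}\mu| \leq 4\lambda^2\mu.
\end{equation}
The three factors \( \nu \) give \( \|\partial_y^2\mu\|_1 \leq \eta^2 \) and \( \|\partial_y^3\mu\|_1 \leq \eta^3 \).

\emph{One direction.} Set \( s_y = \partial_y\mu/\mu \) for \( y \in Y \). We claim that
\begin{equation}\label{fisher}
\sum_x \mu(x)s_y(x)^2 \leq 49\eta^2.
\end{equation}
This is a discrete analogue of a bound of Bobkov, Chistyakov and G\"otze~\cite{BCG} on the Fisher information of a threefold convolution. Let \( h = \lceil 1/\eta \rceil \) and \( M(x) = \max_{|j| \leq h} |\partial_y^2\mu(x + jy)| \). Telescoping gives
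\[ \|M\|_1 \leq \|\partial_y^2\mu\|_1 + 2h\|\partial_y^3\mu\|_1 \leq 5\eta^2. \]
For \( 1 \leq j \leq h \) we have \( 0 \leq \mu(x \pm jy) \leq \mu(x) \pm j\partial_y\mu(x) + j^2M(x) \), and so
\[ j|s_y(x)| \leq 1 + j^2M(x)/\mu(x). \]
If \( |s_y(x)| \geq 2\eta \), take \( j = \lceil 2/|s_y(x)| \rceil \leq h \). As \( |s_y(x)| \leq 1 \), we have \( j \leq 3/|s_y(x)| \), and we obtain \( \mu(x)s_y(x)^2 \leq 9M(x) \). The other points contribute at most \( 4\eta^2 \) to the sum, which proves~\eqref{fisher}.

\emph{All directions at once.} Let \( y_1, \dots, y_l \) be a base of \( Y \), and write \( y \in Y \) as \( \sum c_iy_i \) with \( c_i \in \{0, \pm1\} \). We have
\[ \partial_{u+v} = \partial_u + \partial_v + \partial_u\partial_v, \qquad \partial_{-u} = -\partial_u - \partial_u\partial_{-u}. \]
By telescoping, \( \partial_y\mu(x) - \sum c_i\partial_{y_i}\mu(x) \) is thus a sum of \( O(k^2) \) terms \( \pm\partial_u\partial_v\mu(x') \) with \( u, v \in Y \) and \( \ell_Y(x' - x) \leq k \). By~\eqref{point}, the function \( s'_y = \sum c_is_{y_i} \) differs from \( s_y \) by \( O(k^2\lambda^2) = O(\eta) \) at every point. By~\eqref{fisher}, it has norm \( O(\eta) \) in \( L^2(\mu) \).

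All the functions \( s'_y \) lie in a subspace of \( L^2(\mu) \) of dimension at most \( k \). If \( (e_i) \) is an orthonormal basis of this subspace, then \( |s'_y(x)| \leq O(\eta)(\sum_i e_i(x)^2)^{1/2} \) for all \( x \) and \( y \). Averaging over \( x \) and using the Cauchy--Schwarz inequality, we get
\[ \sum_x \max_{y \in Y} |\partial_y\mu(x)| = \sum_x \mu(x)\max_{y \in Y}|s_y(x)| \leq \beta \]
for some positive \( \beta = O(\eta\sqrt{k}) \).

\emph{Level sets.} Let \( T_u = \{ x \mid \mu(x) > u \} \). Then \( \int_0^\infty |T_u|\,du = 1 \) and
\[ \int_0^\infty |T_u + Y|\,du = \sum_x \max_{y \in Y}\mu(x+y) \leq 1 + \beta. \]
Together with~\eqref{mass} this gives
\[ \int_0^\infty \left( \frac{|T_u + Y| - |T_u|}{2\beta} + 2|T_u \setminus 3 \cdot U| \right) du \leq \frac34. \]
So some nonempty level set \( T \) satisfies \( |T + Y| \leq (1 + 2\beta)|T| \) and \( |T| \leq 2|3 \cdot U| \). Pl\"unnecke's inequality now yields \( |N| = |t \cdot Y| \leq 2(1 + 2\beta)^t|3 \cdot U| \).
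\end{proof}

We return to the notation of Section~\ref{pre}. The group in the next result need not be solvable.

\begin{proposition}\label{section}
Let \( |G| \leq 2^k \) for an integer \( k \geq 2 \). Suppose that \( G \) has a normal subgroup \( N \) such that \( \ell(G/N) \leq \rho \) and \( \ell(N') \leq \rho \), where \( \rho \) is a positive integer. Then
\[ \diamd(\Gamma) \leq (d\sqrt{k} + k^5\rho)\cdot 2^{O(\sqrt{\log k})}. \]
\end{proposition}
\begin{proof}
Assume first that \( N \) is abelian. Set \( \delta(r) = \log(|G|/|B_r|) \) and \( r_0 = \lceil C_0(d\sqrt{k} + k^5\rho) \rceil \), where \( C_0 \) is a large constant. We claim that for every integer \( r \geq r_0 \),
\begin{equation}\label{rec}
\delta(10r) \leq 1 + \frac{r_0}{2r}\,\delta(r).
\end{equation}
We may assume that \( \varepsilon = \delta(r)/r \) is positive. Note that \( \varepsilon \leq k/r \leq 1 \). For some \( r \leq i < 2r \) we have \( |B_{i+1}| \leq 2^\varepsilon|B_i| \leq (1 + \varepsilon)|B_i| \), so Lemma~\ref{avg} applies to \( B_i \).

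By Corollary~\ref{linear} applied to \( G/N \), every coset of \( N \) meets \( B_r \). For \( x \in G \) choose \( b_x \in B_r \), depending only on \( xN \), such that \( \phi(x) = b_xx \) lies in \( N \). Then \( \phi(xy) = \phi(x)y \) for \( y \in N \). Let \( \nu \) be the image under \( \phi \) of the uniform measure on \( B_i \). Its support \( U \) lies in \( B_{3r} \), and \( \|\partial_y\nu\|_1 \leq 2\varepsilon\ell(y) \) for all \( y \in N \).

By Lemma~\ref{gens}(1), we may apply Theorem~\ref{abelian} with
\[ Y = \{ y \in N \mid \ell(y) \leq 3\rho \}, \qquad t = \lceil d/\rho \rceil, \qquad \eta = 6\rho\varepsilon \leq 6/(C_0k^4). \]
The ball \( B_{10r} \) contains a translate of \( U^3 \) in each coset of \( N \). Therefore \( \delta(10r) \leq 1 + O(\sqrt{k}(d + \rho)\varepsilon) \), which gives~\eqref{rec} if \( C_0 \) is large enough.

By induction, \eqref{rec} implies \( \delta(10^jr_0) \leq 2 + 10^{-j(j-1)/2}k \). This is at most \( 3 \) for some \( j = O(\sqrt{\log k}) \), and Corollary~\ref{linear} finishes the abelian case.

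In general, let \( D \) be the directed diameter of \( G/N' \), which we have just bounded. For some \( i \leq 4\rho k \) we have \( |B_{i+1}| \leq (1 + \frac{1}{4\rho})|B_i| \). By Lemma~\ref{avg}, \( |B_ih \setminus B_i| \leq |B_i|/4 \) for all \( h \in N' \). Averaging over \( h \), we find a coset \( xN' \) at least three quarters of which lie in \( B_i \). Then \( x^2N' \subseteq B_{2i} \), so \( \diamd(\Gamma) \leq 8\rho k + D \).
\end{proof}

\section{Abelian sections of solvable groups}\label{sol}

Fix \( n \geq 4 \) and set \( k = \lceil \log n \rceil \). For each prime \( p \) dividing \( n \), take the largest power of \( p \) not exceeding \( 2k \) (possibly \( 1 \)), and let \( q \) be the product of these powers. Then \( q \leq (2k)^{\omega(n)} \). If \( \zeta \) is a root of unity of degree at most \( k \), then every prime power dividing its order is at most \( 2k \). Hence the order of \( \zeta^q \) is coprime to \( n \).

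The next lemma says that an abelian normal subgroup with short generators can have large diameter only if \( q \)-th powers centralize a quotient of it of large diameter. The use of lower bounds for algebraic integers to show that an automorphism cannot keep a character small for long goes back to Konyagin~\cite{konyagin}.

\begin{lemma}\label{layer}
Let the order of \( G \) divide \( n \), let \( r \geq 1 \), and let \( M \) and \( N \) be normal subgroups of \( G \). Suppose that \( M \) is abelian and is generated by elements of length at most \( r \), and that \( N \) is generated by elements of the form \( g^q \) with \( \ell(g) \leq r/q \). If \( \ell(M/[M,N]) \leq r \), then \( \ell(M) \leq 2^{O((\log k)^2)}r \).
\end{lemma}
\begin{proof}
We may assume \( M \neq 1 \). Set \( I = 100k^2 \) and \( H = \lceil 2^{2C_1(\log k)^2} \rceil \), where \( C_1 = 5/c_0 \) and \( c_0 \) is the constant from Proposition~\ref{known}(4).

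The group \( G \) acts on characters \( \chi : M \to \R/\Z \) by \( (w\chi)(x) = \chi(w^{-1}xw) \). Let \( \|\chi\|_R \) be the largest distance from \( \chi(x) \) to zero over all \( x \in M \) with \( \ell(x) \leq R \). Let \( \lambda(R) \) be the minimum of \( \|\chi\|_R \) over \( \chi \neq 0 \). For \( R \geq r \) we have \( 2^{-k} \leq \lambda(R) \leq 1/2 \). So there is \( R \) with \( r \leq R \leq r + 2Irk \) and
\[ \lambda(R + 2Ir) \leq 2\lambda(R). \]
Write \( \lambda = \lambda(R) \) and \( S = \{ x \in M \mid \ell(x) \leq R \} \).

Suppose that \( \lambda \geq H^{-2} \). Let \( y_1, \dots, y_l \) be a base of \( S \). Every nonzero character is at distance at least \( \lambda/k \) from zero on some \( y_i \). Set \( J = \lceil k/\lambda \rceil \), and choose \( c_i \in \{0, \dots, J-1\} \) independently and uniformly. Every nontrivial Fourier coefficient of the distribution of \( \prod y_i^{c_i} \) has absolute value at most \( 1/2 \). By Fourier inversion, the \( k \)-th convolution power of this distribution is positive on all of \( M \). Thus \( \ell(M) \leq k^2JR \), as required.

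From now on suppose that \( \lambda < H^{-2} \), and choose \( \chi \neq 0 \) with \( \|\chi\|_{R+2Ir} \leq 2\lambda \). Fix \( g \) with \( \ell(g) \leq r/q \) and set \( h = g^q \). We will show that \( h\chi = \chi \). Since \( g \) is arbitrary, it follows that \( \chi \) vanishes on \( [M,N] \). Then \( \chi(M) = \chi(S) \) is a nonzero subgroup of \( \R/\Z \) within distance \( 2\lambda < 1/3 \) of zero, which is impossible.

\emph{Step 1: lifting to a linear recurrence.} For \( 0 \leq i \leq qI \) we have \( \|g^i\chi\|_R \leq 2\lambda \). So the restriction of \( g^i\chi \) to \( S \) lifts to a vector \( \theta_i \in \mathbb{Q}^S \) with \( \|\theta_i\|_\infty \leq 2\lambda \). Call an integer polynomial \emph{small} if its degree is at most \( I/2 \) and the absolute values of its coefficients sum to at most \( kH \). Note that \( 2\lambda kH < 1 \).

There are at most \( 2^k \) characters. By the pigeonhole principle, for every \( w \in G \) there is a nonzero polynomial \( F_w \) of degree at most \( k \), with coefficients \( 0, \pm1 \), such that \( F_w(w)\chi = 0 \). We may take \( F_w \) monic with nonzero constant term. Applying the recurrence with characteristic polynomial \( F_g \) to \( \theta_0, \dots, \theta_{qI} \) produces integer vectors of norm less than \( 1 \), so the recurrence holds exactly. Use it to define \( \theta_i \) for all \( i \geq 0 \).

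Let \( P_g \) and \( P_h \) be the monic minimal polynomials of the sequences \( (\theta_i) \) and \( (\theta_{qi}) \). Then \( P_g \) divides \( F_g \), and \( P_h \) divides \( \prod(z - \zeta^q) \), where \( \zeta \) runs over the roots of \( P_g \) with multiplicity. So both are integer polynomials of degree at most \( k \). For \( w \in \{g, h\} \) we have \( P_w(w)\chi = 0 \), because \( S \) generates \( M \). Conversely,
\begin{equation}\label{div}
\text{if } F \text{ is small and } F(w)\chi = 0, \text{ then } P_w \text{ divides } F.
\end{equation}
Indeed, apply \( F \) to the corresponding sequence. The result satisfies a recurrence of order at most \( k \), and its first \( k \) terms are integer vectors of norm less than \( 1 \). So it is the zero sequence.

\emph{Step 2: \( h \) acts unipotently on \( \chi \).} Let \( w = g^{4k} \). The polynomial \( F_w(z^{4k}) \) is small, so it is divisible by \( P_g \). All roots of \( F_w \) have absolute value less than \( 2 \), hence all roots of \( P_g \) have absolute value less than \( 2^{1/(4k)} \). By Proposition~\ref{known}(3) they are roots of unity.

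By the choice of \( q \), the polynomial \( P_h \) is then a product of a power \( (z-1)^s \) and of cyclotomic polynomials \( \Phi_j \) with \( j > 1 \) coprime to \( n \). Such a \( \Phi_j \) is coprime to \( z^n - 1 \) modulo every prime dividing \( n \). So \( \Phi_j(h) \) kills no character of prime order, and it is injective on characters. Therefore
\begin{equation}\label{unip}
(h-1)^s\chi = 0, \qquad 1 \leq s \leq k.
\end{equation}

\emph{Step 3: the multiplicity \( s \) is small.} Let \( m = \deg P_h \). We compare \( m \) and \( s \) in two ways.

First, consider the \( H^m \) polynomials of degree less than \( m \) with coefficients in \( \{0, \dots, H-1\} \). Their differences are small, so by~\eqref{div} and~\eqref{unip} they are distinct modulo \( (z-1)^s \). Each of their first \( s \) Taylor coefficients at \( 1 \) is a nonnegative integer less than \( Hk^s \). Hence \( H^m \leq (Hk^s)^s \), and
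\[ m \leq s + \frac{s^2}{2C_1\log k}. \]

Second, let \( u = \lceil c_0s^2 \rceil \leq k^2 \), and consider the \( 2^u \) subset sums of the vectors \( \theta_{qi} \), \( 0 \leq i < u \). The difference of two of them lifts \( F(h)\chi \), where \( F \neq 0 \) has coefficients \( 0, \pm1 \) and degree less than \( c_0s^2 \). By Proposition~\ref{known}(4), \( P_h \) does not divide \( F \), so \( F(h)\chi \neq 0 \) by~\eqref{div}. By the definition of \( \lambda \), the subset sums are at pairwise distances at least \( \lambda \). They lie in a ball of radius \( 2u\lambda \) in a normed space of dimension at most \( m \). Comparing volumes, we get \( 2^u \leq (4u+1)^m \leq k^{5m} \), so
\[ s^2 \leq C_1m\log k. \]

The two inequalities give \( s \leq 2C_1\log k \), and hence \( 2^s \leq H \).

\emph{Step 4: \( h \) fixes \( \chi \).} By Step~3 the polynomial \( (z-1)^s \) is small, so \( P_h = (z-1)^s \) by~\eqref{div} and~\eqref{unip}. Thus each coordinate of \( \theta_{qi} \) is a polynomial \( \vartheta(i) \) of degree less than \( k \), bounded by \( 2\lambda \) at the integers of \( [0, I] \). Let \( \kappa \) be the maximum of \( |\vartheta'| \) on \( [0, I] \). Markov's inequality for polynomials gives
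\[ \kappa \leq \frac{2k^2}{I}\max_{[0,I]}|\vartheta| \leq \frac{2\lambda + \kappa}{50}, \]
so \( \kappa < \lambda \). Therefore \( \|h\chi - \chi\|_R < \lambda \), and \( h\chi = \chi \).
\end{proof}

\begin{proposition}\label{structure}
Let \( G \) be a solvable group of order \( n \). Then \( G \) has a normal subgroup \( N \) such that both \( \ell(G/N) \) and \( \ell(N') \) are at most \( 2^{O((\log k)^3)}q\sqrt{d} \).
\end{proposition}
\begin{proof}
The derived length \( L \) of \( G \) is \( O(\log k) \). By Lemma~\ref{gens}(3), every term of the derived series is generated by elements of length at most \( r_0 = k^{O(1)} \). Let \( N \) be the normal closure of \( \{ g^q \mid \ell(g) \leq r_0 \} \). By Lemma~\ref{gens}(2), it is generated by \( q \)-th powers of elements of length at most \( r_0 + 2k \).

Each factor of the derived series of \( G/N \) is generated by at most \( k \) elements of length at most \( r_0 \), and their orders divide \( q \). So \( \ell(G/N) \leq Lkqr_0 \). Using Lemma~\ref{gens}(3) again, choose an integer \( \rho \leq qk^{O(1)} \) such that \( \rho \geq \ell(G/N) \), \( \rho \geq q(r_0 + 2k) \), and every \( N^{(i)} \) is generated by elements of length at most \( \rho \).

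For \( i \geq 1 \) set
\[ d_i = \ell(N^{(i)}/N^{(i+1)}), \qquad e_i = \ell(N^{(i)}/[N^{(i)}, N]). \]
Lemma~\ref{layer}, applied in \( G/N^{(i+1)} \) with \( r = e_i + \rho \), gives
\begin{equation}\label{de}
d_i \leq 2^{O((\log k)^2)}(e_i + \rho).
\end{equation}

For any group \( K \), the commutator is a bilinear map from \( K/K' \times K/K' \) to \( K'/[K',K] \). So if \( y_1, \dots, y_l \) generate \( K \) modulo \( K' \), then every element of \( K' \) is congruent modulo \( [K',K] \) to a product \( \prod_j [y_j, x_j] \) with \( x_j \in K \). Only the cosets of \( y_j \) and \( x_j \) modulo \( K' \) matter here. For \( K = N^{(i)} \) this shows that
\begin{equation}\label{ed}
e_{i+1} \leq 4kd_i.
\end{equation}

It remains to bound \( e_1 \). Let \( Y = \{ y \in N \mid \ell(y) \leq 3\rho \} \), and let \( y_1, \dots, y_l \in Y \) represent a base of the image of \( Y \) in \( N/N' \). By Lemma~\ref{gens}(1), every element of \( N \) is congruent modulo \( N' \) to some \( \prod y_j^{c_j} \) with \( |c_j| \leq d \). So every element of \( N' \) is congruent modulo \( [N',N] \) to a product of at most \( k^2 \) terms \( [y_i, y_j]^c \) with \( |c| \leq d \). Write \( c = ab + b' \) with \( |a|, |b|, |b'| \leq \lceil \sqrt{d} \rceil \). Then
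\[ [y_i, y_j]^c \equiv [y_i^a, y_j^b]\,[y_i^{b'}, y_j] \pmod{[N',N]}, \]
and hence \( e_1 = O(k^2\rho\sqrt{d}) \).

Now~\eqref{de} and~\eqref{ed} give \( \ell(N') \leq d_1 + \dots + d_L \leq 2^{O(L(\log k)^2)}\rho\sqrt{d} \), as claimed.
\end{proof}

\section{Proofs of the upper bounds}\label{prMain}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{structure}, we may apply Proposition~\ref{section} with \( \rho \leq K\sqrt{d} \), where \( K = k^{O(\omega(n) + (\log k)^2)} \). Since \( k^5K\sqrt{d} \leq d + k^{10}K^2 \), we obtain
\[ \diamd(\Gamma) \leq (2d\sqrt{k} + k^{10}K^2)\cdot 2^{O(\sqrt{\log k})}. \qedhere \]
\end{proof}

The proof of Theorem~\ref{hilbert} uses no structure theory. We project \( f \) onto a Gaussian direction, and modify the projection so that it increases slowly along directed edges.

\begin{proof}[Proof of Theorem~\ref{hilbert}]
We may assume that \( f \) is not constant and has mean zero. The average of \( \|f(x) - f(y)\|^2 \) over \( y \) does not depend on \( x \), so neither does \( \|f(x)\| \). After scaling, all \( f(x) \) are unit vectors. Then \( \|f(x) - f(y)\| \) is at most \( 2 \) and has mean square \( 2 \), so its mean over all pairs is at least \( 1 \).

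Suppose that \( \|f(x) - f(y)\| \leq 1/4 \) whenever \( \dist(x,y) \leq L \), where \( L > 0 \). It suffices to show that \( L = O(d\sqrt{\log n}) \), where \( d = \diam(\Gamma) \). Set \( b = \sqrt{2\ln(4n)} \) and \( \varepsilon = 2(b+1)/L \). For a vector \( \xi \) define
\[ F_\xi(x) = \max_z \bigl( \langle \xi, f(z) \rangle - \varepsilon\dist(x,z) \bigr). \]

Along a directed edge \( F_\xi \) increases by at most \( \varepsilon \). Let \( A \) be as in~\eqref{lift} and let \( a \in A \). The function \( g \mapsto F_\xi(gao) - F_\xi(go) \) on \( G \) is at most \( \varepsilon \) and has mean zero, so its absolute value has mean at most \( 2\varepsilon \). By a change of variable, the last bound also holds with \( a^{-1} \) in place of \( a \). By the triangle inequality, it holds for any element of \( G \) if we replace \( 2\varepsilon \) by \( 2\varepsilon d \). Hence, for independent uniformly random vertices \( x, y \) and every \( \xi \),
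\begin{equation}\label{osc}
\E_{x,y}|F_\xi(x) - F_\xi(y)| \leq 2\varepsilon d.
\end{equation}

Now let \( \xi \) be a standard Gaussian vector. Fix \( x, y \) such that \( \alpha = \|f(x) - f(y)\| - 1/2 \) is positive. Let \( e \) be the unit vector in the direction of \( f(x) - f(y) \), and write \( \xi = \xi' + se \) with \( \xi' \perp e \). By the union bound, with probability at least \( 1/2 \) we have \( |\langle \xi', f(z) \rangle| \leq b \) for all \( z \). Fix such a \( \xi' \).

For \( |s| \leq 1 \), any vertex \( z \) attaining the maximum in \( F_\xi(x) \) satisfies \( \varepsilon\dist(x,z) \leq 2(b+1) \), and hence \( \|f(z) - f(x)\| \leq 1/4 \). So \( F_\xi(x) \) is a continuous piecewise linear function of \( s \in [-1,1] \) whose slopes are within \( 1/4 \) of \( \langle e, f(x) \rangle \). The same holds for \( y \), so all slopes of \( F_\xi(x) - F_\xi(y) \) are at least \( \alpha \). Pairing \( s \) with \( -s \), we get
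\[ \int_{-1}^1 |F_\xi(x) - F_\xi(y)|\,ds \geq \int_0^1 2\alpha s\,ds = \alpha. \]
The variable \( s \) is independent of \( \xi' \), and its density exceeds \( 1/5 \) on \( [-1,1] \). Therefore
\[ \E_\xi|F_\xi(x) - F_\xi(y)| \geq \frac{1}{10}\left( \|f(x) - f(y)\| - \frac12 \right), \]
which is also trivially true when \( \alpha \leq 0 \). Averaging over \( x, y \) and comparing with~\eqref{osc}, we find \( 2\varepsilon d \geq 1/20 \), that is, \( L \leq 80(b+1)d \).
\end{proof}

\section{Negative results}\label{neg}

Our examples are groups of affine maps. With inverses one can repeat the same translation many times. In a positive word every letter shifts the coordinates, and this forces successive translations to be almost orthogonal.

\begin{proof}[Proof of Theorem~\ref{lower}]
Number the coordinates by \( 0, \dots, m-1 \). Let \( \sigma \) be the cyclic shift \( (\sigma v)_i = v_{i-1} \), with indices modulo \( m \), and let \( \tau_i \) change the sign of the \( i \)-th coordinate. These maps generate a group \( W \) of order \( 2^mm \). Let \( V \leq \Z_q^m \) consist of the vectors whose coordinates all have the same parity. The group \( G = V \rtimes W \), with multiplication \( (v,w)(v',w') = (v + wv', ww') \), has order \( 2mq^m \).

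Let \( u \in \{\pm1\}^m \) be the coefficient vector of a Rudin--Shapiro polynomial~\cite{rudin}, so that
\begin{equation}\label{rs}
\Bigl| \sum_{j<m} u_jz^j \Bigr|^2 \leq 2m \quad \text{for } |z| = 1.
\end{equation}
Let \( \Gamma \) be the Cayley graph of \( G \) with respect to
\[ a = (0, \sigma), \qquad b = (u, \sigma), \qquad c = (0, \tau_0\sigma). \]
For \( j \leq m \) and \( \delta_i \in \{0,1\} \) we have
\begin{equation}\label{prefix}
(\tau_0^{\delta_0}\sigma) \cdots (\tau_0^{\delta_{j-1}}\sigma) = \tau_0^{\delta_0} \cdots \tau_{j-1}^{\delta_{j-1}}\sigma^j.
\end{equation}

We first estimate the undirected diameter. By~\eqref{prefix}, every change of signs has length at most \( m \), and every element of \( W \) has length at most \( 2m \). Since \( ba^{-1} = (u, 1) \), for any \( v \in \{\pm1\}^m \) the element \( (2^jv, 1) \) has length at most \( 2^{j+1} + 2m \). Every odd residue modulo \( q \) has the form \( \sum_{j < \log q} \pm2^j \). So every vector with odd coordinates has length at most \( 2q + 2m\log q \leq 4q \). Adding \( u \) gives the remaining vectors of \( V \). Hence \( \Gamma \) is connected and \( \diam(\Gamma) \leq 4q + 2 + 2m \leq 5q \). On the other hand, each letter changes each coordinate of the translation part by at most \( 1 \). So the vector \( v^* = (q/2, \dots, q/2) \in V \) has length at least \( q/2 \).

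Now consider a positive word of length \( m \), with letters numbered from \( 0 \), and compute its translation part \( v \) in \( \Z^m \). Let \( \varepsilon_j \) and \( \delta_j \) be the indicators that the \( j \)-th letter is \( b \) and \( c \), respectively. By~\eqref{prefix},
\[ v_i = \sum_{j \leq i} \varepsilon_ju_{i-j} + (-1)^{\delta_i}\sum_{j > i} \varepsilon_ju_{m+i-j} = \gamma_i + (-1)^{\delta_i}\gamma_{m+i}, \]
where \( \sum \gamma_iz^i = (\sum \varepsilon_jz^j)(\sum u_jz^j) \). Parseval's identity and~\eqref{rs} give
\[ \|v\|^2 \leq 2\sum_i \gamma_i^2 \leq 4m\sum_j \varepsilon_j^2 \leq 4m^2. \]
Appending the letter \( a \) does not change the translation part, and \( W \) acts by isometries. Cutting a positive word of length \( L \) into blocks of length \( m \), we see that its translation part satisfies
\begin{equation}\label{slow}
\|v\| \leq 2m\lceil L/m \rceil \leq 2(L + m).
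\end{equation}
Every integer vector congruent to \( v^* \) has norm at least \( q\sqrt{m}/2 \). As \( 4 \leq m \leq q/4 \), we conclude that \( \diamd(\Gamma) \geq q\sqrt{m}/4 - m \geq q\sqrt{m}/8 \).

Finally, if \( q = m^2 \), then \( m = \Theta(\log n/\log\log n) \).
\end{proof}

The same graphs show that the exponent in Theorem~\ref{hilbert} is sharp. The map \( f(v,w) = m^{-1/2}(e^{2\pi iv_j/q})_{j<m} \) satisfies the hypothesis of that theorem, and its image has diameter \( 2 \). By~\eqref{slow}, if \( \|f(x) - f(y)\| \geq 1/4 \), then \( \dist(x,y) \geq q\sqrt{m}/(16\pi) - m \).

By Theorem~\ref{hilbert}, no equivariant Euclidean map can in this way exhibit a ratio of larger order than \( \sqrt{\log n} \). We conjecture that \( \diamd(\Gamma) \leq \diam(\Gamma)(\log n)^{1/2+o(1)} \) for all connected vertex-transitive graphs. We cannot prove this even for \( 2 \)-groups when the diameter is polylogarithmic.

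\end{document}
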